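\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,mathtools,bbm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vertM}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}_M}

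\title[Second-order ergodic theorems for set maps]{Second-order ergodic theorems\\for strongly sub-additive set maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A30, 37A15; Secondary 37A60, 60G60, 82B44.}
\keywords{Non-additive set map; additive realization; boundary term; ergodic theorems}

\begin{document}

\begin{abstract}
Ergodic theorems for non-additive set maps identify the volume term and leave an error $o(|F|)$. We find the next term for strongly sub-additive set maps over $\Z^d$, $d\geq2$, whose failure of additivity is concentrated near boundaries. Such a map is an ergodic sum plus a limit of finite-range sums along the boundary. For every ergodic action and every dilated Lipschitz domain without flat parts, the remainder, normalized by the surface area, converges in mean to a constant given by an anisotropic perimeter. No mixing is assumed. For balls and bounded errors the convergence also holds almost everywhere. We deduce two-term asymptotics for cluster counts and Betti numbers in arbitrary ergodic percolation, for disordered ferromagnets at all temperatures, for determinants of random Laplacians, and for the entropy of Markov fields that are factors of independent fields.
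\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many quantities attached to a stationary random field are functions of a finite region $F\subseteq\Z^d$: the number of clusters in $F$, the free energy of $F$, the entropy of $F$. They are described by \emph{set maps} $F\mapsto\varphi(F)\in L^1(X,\mu)$ that are equivariant under a measure-preserving action $T$ of $\Z^d$. The additive set maps are the ergodic sums $S_Fv=\sum_{x\in F}v\circ T^x$. The examples above are not additive, and the convergence of $\varphi(F)/|F|$ is the subject of the sub-additive and almost additive ergodic theorems \cite{kingman,nguyen,ak,pogorzelski}.

These theorems are explained by a reduction to the additive case. Extending a theorem of Cuneo \cite{cuneo}, Brice\~no and Iommi \cite{bi1,bi2} showed that an almost additive set map over a residually finite amenable group has an \emph{additive realization}, that is, a function $v$ with
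\[
\varphi(F)=S_Fv+o(|F|).
\]
Everything that is non-additive about $\varphi$ then lies in the error term. In the models that motivate the theory, this error is expected to be a surface energy: an integral, over the boundary of the region, of a deterministic function of the normal vector. The purpose of this paper is to prove this as a general ergodic theorem.

Terms of this order are known in particular models. Kac \cite{kac} and Widom \cite{widom} found them for determinants of truncated convolution operators. For ergodic operators, expansions on cubes were obtained under decay assumptions on the kernel by Elgart, Pastur and Shcherbina \cite{eps} and by Dietlein \cite{dietlein}. Fisher and Caginalp \cite{fc,cf} constructed the free energy of planar walls in non-random ferromagnets. Wang, Zhu and Chueng \cite{wzc} recently treated Ising models with independent couplings on boxes, in the Dobrushin uniqueness regime. Entropy along curves was studied by Brettschneider \cite{brettschneider}, and continuum limits of non-random finite-range submodular energies by Chambolle, Giacomini and Lussardi \cite{cgl}. We know of no such result for abstract set maps over a general ergodic action. One obstacle is that the ergodic theorem has no rate, so the fluctuations of $\varphi(F)$ can be far larger than the boundary of $F$. A second term can only appear after subtracting a well-chosen realization.

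We work with set maps that are \emph{strongly sub-additive},
\[
\varphi(A\cup B)+\varphi(A\cap B)\leq\varphi(A)+\varphi(B),
\]
and \emph{almost additive with boundary error}. The second condition concerns the interaction $\varphi(A)+\varphi(B)-\varphi(A\cup B)$ of disjoint sets. It asks that the interaction of two adjacent cubes be at most proportional to their common face, and that the interaction of a cube with a distant set be slightly smaller than that (see \S\ref{sec:aa}). A \emph{boundary sum} is a sum of finite-range terms supported near the boundary of $F$ (see \S\ref{sec:bs}). The class $\Reg_M(t)$ consists of the subsets of $[-t,t]^d$ whose boundary has size $O(t^{d-1})$ at every resolution (see \S\ref{sec:domains}). Our first result is a reduction to the additive case that is accurate at the scale of the boundary.

\begin{restatable}{thm}{theoremone}\label{thm:main}
Let $d\geq2$, and let $\varphi$ be a set map that is strongly sub-additive and almost additive with boundary error in $L^1$. Then there are $v\in L^1(X,\mu)$ and boundary sums $\psi_m$ such that, for every $M$,
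\[
\lim_{m\to\infty}\ \limsup_{t\to\infty}\ \sup_{F\in\Reg_M(t)}\frac{\|\varphi(F)-S_Fv-\psi_m(F)\|_1}{t^{d-1}}=0.
\]
\end{restatable}

We call such a $v$ a \emph{second-order realization}. For a Lipschitz domain $\Omega$, write $\Omega_t=t\Omega\cap\Z^d$, and let $\nu$ be its outer normal and $\Haus$ the surface measure. The domain is \emph{curved} if $\nu$ takes no value on a set of positive measure; strictly convex bodies are examples. The larger class of \emph{tame} domains also contains all convex bodies and polyhedral domains.

\begin{restatable}{thm}{theoremtwo}\label{thm:mean}
Let $d\geq2$, and let $\varphi$ be a strongly sub-additive set map with a second-order realization $v$. There is a compact convex set $W\subseteq\R^d$ such that
\begin{equation}\tag{$*$}
\lim_{t\to\infty}\frac{\varphi(\Omega_t)-S_{\Omega_t}v}{t^{d-1}}=\int_{\partial\Omega}\max_{w\in W}\,(w\cdot\nu)\,d\Haus
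\end{equation}
in $L^1(X,\mu)$, in each of the following cases:
\begin{enumerate}
\item[(a)] $T$ is ergodic and $\Omega$ is curved;
\item[(b)] $T$ is mixing and $\Omega$ is tame.
\end{enumerate}
\end{restatable}

Thus the surface energy exists, it is deterministic, and its density is a convex function of the normal. The function $v$ and the set $W$ do not depend on the domain. Without strong sub-additivity, or without the decay of distant interactions, the limit may fail to exist (Examples \ref{ex:runs} and \ref{ex:concave}). Ergodicity does not suffice in case (b) (Example \ref{ex:flat}). We also prove a pointwise theorem.

\begin{restatable}{thm}{theoremthree}\label{thm:pointwise}
Let $d\geq2$, let $T$ be ergodic, and let $\varphi$ be strongly sub-additive and almost additive with boundary error in $L^\infty$. If $\Omega$ is the Euclidean unit ball and $v$ is the realization constructed in Theorem \ref{thm:main}, then $(*)$ holds $\mu$-almost everywhere.
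\end{restatable}

The main step is Lemma \ref{lem:cut}. The cost of cutting a set along a hyperplane is monotone and nearly super-additive, a property that underlies the treatment of planar walls in \cite{fc}. We apply this both to a set and to its complement. It follows that the cost is additive up to errors located at the boundary of the set, and that these errors are dominated by the terms of a telescoping series over scales. This summability takes the place of any rate of decay of correlations. We then pass from hyperplanes to the whole lattice by averaging over translates of a grid, as in \cite{bi2}, and obtain $v$ as the sum of a series, as in \cite{cuneo}.

The applications in \S\ref{sec:applications} therefore include critical and low-temperature models with dependent disorder. Our setting is narrower than that of \cite{bi2} in two respects: the group is $\Z^d$, and the set maps take values in $L^1$.

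\section{Preliminaries}

Throughout, $d\geq2$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Lattice sets and domains}\label{sec:domains}

We write $|x|$ for the Euclidean norm, $e_1,\dots,e_d$ for the standard basis, and $\dist$ for the distance in the supremum norm. A {\bf cube of side $n$} is a translate of $Q_n=\{0,\dots,n-1\}^d$. For $F\subseteq\Z^d$, let
\[
\partial_rF=\{x\in\Z^d:\dist(x,F)\leq r,\ \dist(x,\Z^d\setminus F)\leq r\}.
\]
Note that $\partial_r(F\cap B)\subseteq\partial_rF\cup\partial_rB$. For $M,t\geq1$, let $\Reg_M(t)$ be the family of sets $F\subseteq[-t,t]^d\cap\Z^d$ such that
\[
|\partial_rF|\leq Mr(t+r)^{d-1}\qquad\text{for all }r\geq1.
\]
If $M$ is large in terms of $d$, this family contains the set of lattice points of every convex subset of $[-t,t]^d$.

A {\bf domain} $\Omega$ is the closure of a bounded open set with Lipschitz boundary. For each domain there is $M$ such that $\Omega_t\in\Reg_M(Mt)$ for all $t\geq1$. We say that $\Omega$ is {\bf curved} if $\Haus\{\nu=u\}=0$ for every unit vector $u$. We say that $\Omega$ is {\bf tame} if, for every $u$, almost every point of $\{\nu=u\}$ has a neighborhood in which $\Omega$ coincides with a half-space. Curved domains are tame. So are convex bodies, because the relative boundary of a face is $\Haus$-null.

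\subsection{Actions and set maps}

Let $T$ be a measure-preserving action of $\Z^d$ on a probability space $(X,\mu)$. We write $T^xh=h\circ T^x$, $S_Fh=\sum_{x\in F}T^xh$ and $\E h=\int h\,d\mu$. Inequalities between functions are understood almost everywhere. A {\bf set map} assigns to each finite $F\subseteq\Z^d$ a real function $\varphi(F)\in L^1(X,\mu)$, with
\[
\varphi(\emptyset)=0\qquad\text{and}\qquad\varphi(F+x)=T^x\varphi(F).
\]
When $X$ is a single point, the action is mixing and we call the set map {\bf scalar}. For every set map $\varphi$, the map $\E\varphi$ is a scalar set map.

For a finite non-empty $B$, the {\bf local average} of $\varphi$ is
\[
\varphi^B(F)=\frac1{|B|}\sum_{x\in\Z^d}\varphi(F\cap(B+x)).
\]
It does not change when $B$ is translated. We have $\varphi^{Q_1}(F)=S_F\varphi(\{0\})$. For fixed $F$, we have $\varphi^{Q_n}(F)\to\varphi(F)$ in $L^1$, since $n^d-O(n^{d-1})$ translates of $Q_n$ contain $F$ and only $O(n^{d-1})$ others meet it.

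\subsection{Spherical averages}

The following result is used only for Theorem \ref{thm:pointwise}. It is due to Stein \cite[Ch.~XI, \S3]{stein} for $d\geq3$ and to Bourgain \cite{bourgain} for $d=2$; see \cite{mss} for the planar case with a smooth amplitude.

\begin{theorem}\label{thm:spherical}
Let $a\in C^\infty(S^{d-1})$ and $A_tg(y)=\int_{S^{d-1}}g(y+tu)a(u)\,d\Haus(u)$. There are $C,\gamma>0$ such that every Schwartz function $g$ on $\R^d$ satisfies $\|\sup_{t>0}|A_tg|\|_3\leq C\|g\|_3$. If $\hat g$ vanishes on $\{|\xi|<\lambda\}$ with $\lambda\geq1$, then
\[
\Big\|\sup_{1\leq t\leq2}|A_tg|\Big\|_3\leq C\lambda^{-\gamma}\|g\|_3.
\]
\end{theorem}

\section{Forms of additivity at the scale of the boundary}

\subsection{Strongly sub-additive set maps}

A set map is {\bf strongly sub-additive} if $\varphi(A\cup B)+\varphi(A\cap B)\leq\varphi(A)+\varphi(B)$ for all finite $A,B$. The {\bf interaction} of two disjoint finite sets is
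\[
I(A,B)=\varphi(A)+\varphi(B)-\varphi(A\cup B).
\]
If $\varphi$ is strongly sub-additive, then $I$ is non-negative and increasing in each argument. Indeed, for $A\subseteq A'$ disjoint from $B$, the defining inequality for $A'$ and $A\cup B$ reads $I(A,B)\leq I(A',B)$.

\subsection{Almost additive set maps with boundary error}\label{sec:aa}

Let $q\in\{1,\infty\}$. A set map is {\bf almost additive with boundary error in $L^q$} if there are $L\geq1$, $\theta\in(0,1)$ and a non-increasing sequence $\delta_n\geq0$ with $\sum_n\delta_n/n<\infty$ such that, for all $n$,
\begin{enumerate}
\item[(A1)] $\|I(Q_n,Q_n+ne_i)\|_q\leq Ln^{d-1}$ for $i=1,\dots,d$;
\item[(A2)] $\|I(Q_n,B)\|_q\leq\delta_nn^{d-1}$ for every finite $B$ with $\dist(Q_n,B)\geq Ln^\theta$.
\end{enumerate}
The condition on $(\delta_n)_n$ is of the type introduced by de Bruijn and Erd\H{o}s \cite{dbe}, and it is equivalent to $\sum_j\delta_{2^j}<\infty$. Condition (A2) holds with $\delta_n=0$ if sets beyond a fixed distance do not interact. It places no restriction on the correlations of $\mu$.

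\subsection{Boundary sums and second-order realizations}\label{sec:bs}

A {\bf boundary sum} with finite window $B\subseteq\Z^d$ and coefficients $g_A\in L^1(X,\mu)$, $A\subseteq B$, is a set map of the form
\[
\psi(F)=\sum_{x\in\Z^d}T^xg_{(F-x)\cap B},\qquad\text{where }g_\emptyset=g_B=0.
\]
Windows can be enlarged, so boundary sums form a vector space. The {\bf surface density} associated with these coefficients is
\[
\sigma_\psi(u)=\int_\R\E\,g_{\{z\in B:\ z\cdot u\leq s\}}\,ds,\qquad u\in S^{d-1}.
\]
For any set map, put
\[
\vertM{\varphi}=\limsup_{t\to\infty}\sup_{F\in\Reg_M(t)}t^{1-d}\|\varphi(F)\|_1\in[0,\infty].
\]
A function $v\in L^1(X,\mu)$ is a {\bf second-order realization} of $\varphi$ if there are boundary sums $\psi_m$ such that $\vertM{\varphi-Sv-\psi_m}\to0$ for every $M$. Here $Sv$ is the set map $F\mapsto S_Fv$. The set maps that have a second-order realization form a vector space.

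\section{Existence of second-order realizations}

In \S\S\ref{sec:cut}--\ref{sec:proofmain}, $\varphi$ is strongly sub-additive and satisfies (A1) and (A2) for a fixed $q\in\{1,\infty\}$.

\subsection{The cost of a cut is nearly additive}\label{sec:cut}

Fix $i\in\{1,\dots,d\}$ and let $\Pi=\{x\in\Z^d:x_i=0\}$. For a finite set $U$, write $U^-=U\cap\{x_i<0\}$ and $U^+=U\cap\{x_i\geq0\}$, and define the {\bf cut cost}
\[
J(U)=I(U^-,U^+).
\]
It is non-negative and increasing in $U$. For disjoint $V$ and $K$, expanding the definitions gives
\begin{equation}\label{eq:identity}
J(V\cup K)=J(V)+J(K)+I(V,K)-I(V^-,K^-)-I(V^+,K^+).
\end{equation}

Let $\ell_0=1$, $s_j=\lceil L\ell_j^\theta\rceil$ and $\ell_{j+1}=2\ell_j+s_j$. Since $\ell_j\geq2^j$, the series $\sum_js_j/\ell_j$ converges. Hence there is $c\geq2$ such that $\ell_{j+1}\leq c2^j$ for all $j$. Put
\[
K_j=Q_{\ell_j}\cup(Q_{\ell_j}-\ell_je_i).
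\]
A {\bf cell of level $j$} is a set $K=K_j+y$ with $y\in\Pi$, and $y(K)=y\in K$ is its base point. The {\bf children} of $K_{j+1}+y$ are the $2^{d-1}$ cells
\[
K_j+y+(\ell_j+s_j)z,\qquad z\in\{0,1\}^d\cap\Pi.
\]
They lie in their parent, at mutual distance greater than $s_j$. Cells of level $0$ have no children. Let $\Tree_k$ consist of $K_k$ and all its descendants, and let $Y_{j,k}$ be the set of base points of its cells of level $j$. This set is $2^j$-separated and has $2^{(k-j)(d-1)}$ elements. If neither of two cells of $\Tree_k$ descends from the other, and one of them has level $j$, then their distance is greater than $s_j$.

For a cell $K$ of level $j$, let
\[
E(K)=\sup\{I(K^-,V)+I(K^+,V):V\text{ finite},\ \dist(K,V)\geq s_j\}.
\]
The supremum is an increasing limit, so (A2) gives $\|E(K)\|_q\leq2\delta_{2^j}\ell_j^{d-1}$. By \eqref{eq:identity},
\begin{equation}\label{eq:super}
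J(V\cup K)\geq J(V)+J(K)-E(K)\qquad\text{if }\dist(K,V)\geq s_j.
\end{equation}
With sums running over the children $K'$ of $K$, define
\[
\Delta(K)=J(K)-\sum_{K'}J(K')\qquad\text{and}\qquad\rho(K)=|\Delta(K)|+\sum_{K'}E(K').
\]
Thus $J(K)$ is the sum of $\Delta$ over $K$ and its descendants.

\begin{lemma}\label{lem:tree}
For all $k$, we have $\big\|\sum_{K\in\Tree_k}\rho(K)\big\|_q\leq C2^{k(d-1)}$.
\end{lemma}

\begin{proof}
Monotonicity of $J$ and \eqref{eq:super} give $\Delta(K)\geq-\sum_{K'}E(K')$. Hence $\rho(K)\leq\Delta(K)+3\sum_{K'}E(K')$, and
\[
0\leq\sum_{K\in\Tree_k}\rho(K)\leq J(K_k)+3\sum_{K\in\Tree_k}E(K).
\]
The norm of the right side is at most $L\ell_k^{d-1}+6\sum_{j\leq k}2^{(k-j)(d-1)}\delta_{2^j}\ell_j^{d-1}\leq C2^{k(d-1)}$.
\end{proof}

For $U\subseteq K_k$, define
\[
\Lambda_k(U)=\sum_{K\in\Tree_k:\ y(K)\in U}\Delta(K).
\]
This is an additive function of $U$.

\begin{lemma}\label{lem:cut}
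For every $U\subseteq K_k$,
\[
|J(U)-\Lambda_k(U)|\leq\sum_{j=0}^k\ \sum_{y\in Y_{j,k}\cap\partial_{c2^j}U}\rho(K_j+y).
\]
\end{lemma}

\begin{proof}
Call a cell $K\in\Tree_k$ of level $j$ \emph{full} if $K\subseteq U$, \emph{empty} if $\dist(K,U)\geq s_j$, and \emph{mixed} otherwise. Children of full cells are full, and children of empty cells are empty. The base point of a mixed cell of level $j$ lies in $\partial_{\ell_j+s_j}U\subseteq\partial_{c2^j}U$. It therefore suffices to bound the left side by the sum of $\rho$ over the family $\mathcal C$ of mixed cells.

If $K_k$ is not mixed, then $U$ is $K_k$ or $\emptyset$, and $J(U)=\Lambda_k(U)$. Otherwise, let $\mathcal A$ and $\mathcal B$ be the families of maximal full cells and of maximal empty cells. Each of these cells has a mixed parent, and
\[
J(K_k)=\sum_{\mathcal A}J+\sum_{\mathcal B}J+\sum_{\mathcal C}\Delta,\qquad
\Lambda_k(U)=\sum_{\mathcal A}J+\sum_{K\in\mathcal C:\ y(K)\in U}\Delta(K).
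\]
Add the cells of $\mathcal A$ one at a time to the empty set, and add the cells of $\mathcal B$ one at a time to $U$. By \eqref{eq:super} and the monotonicity of $J$,
\[
J(U)\geq\sum_{\mathcal A}(J-E)\qquad\text{and}\qquad J(K_k)\geq J(U)+\sum_{\mathcal B}(J-E).
\]
Combining the last two displays,
\[
-\sum_{\mathcal A}E-\sum_{K\in\mathcal C:\ y(K)\in U}\Delta(K)\ \leq\ J(U)-\Lambda_k(U)\ \leq\ \sum_{\mathcal B}E+\sum_{K\in\mathcal C:\ y(K)\notin U}\Delta(K).
\]
Both outer expressions are at most $\sum_{\mathcal C}\rho$ in absolute value.
\end{proof}

\subsection{Doubling the window of a local average}

Call a sequence $(a_j)_{j\geq0}$ of non-negative functions a {\bf Carleson sequence} if
\[
\sup_j\|a_j\|_q<\infty\qquad\text{and}\qquad\sup_k2^{-kd}\Big\|\sum_{j\leq k}S_{Q_{2^k}}a_j\Big\|_q<\infty.
\]
Integrating shows that then $\sum_j\|a_j\|_1<\infty$. Write $\varphi_k=\varphi^{Q_{2^k}}$.

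\begin{proposition}\label{prop:doubling}
There are a Carleson sequence $(a_j)_j$, functions $v_k$, and boundary sums $\chi_k$ with coefficients in $L^q$, such that $\varphi_{k+1}-\varphi_k=Sv_k+\chi_k$ and, for every finite $F$,
\begin{equation}\label{eq:doubling}
|v_k|\leq2^{-k}\sum_{j\leq k+1}a_j,\qquad|\chi_k(F)|\leq2^{-k}\sum_{j\leq k+1}S_{\partial_{c2^j}F}\,a_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $n=2^k$. We pass from $Q_n$ to $Q_{2n}$ by doubling one side at a time. It suffices to prove the statement for the step in a fixed direction $i$, and then to add the $d$ resulting decompositions and Carleson sequences. Let $B^+$ be the set of lattice points of $[0,2n)^{i-1}\times[0,n)^{d-i+1}$, and let $B=B^+\cup(B^+-ne_i)$. Then $0\in B\subseteq K_{k+1}$, $|B|\geq2^{kd}$, and
\begin{equation}\label{eq:step}
\varphi^{B}(F)-\varphi^{B^+}(F)=-\frac1{|B|}\sum_{x\in\Z^d}T^xJ((F-x)\cap B).
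\end{equation}

\emph{The Carleson sequence.} Put $b_j=2^{-j(d-1)}\rho(K_j)$. Lemma \ref{lem:tree} shows that $\|b_j\|_q\leq C$. Since $Y_{j,k}\subseteq K_k$, we also have
\[
\sum_{j\leq k}S_{Q_n}b_j\leq2^{-k(d-1)}S_{Q_n-K_k}\sum_{K\in\Tree_k}\rho(K).
\]
So $(b_j)_j$ is a Carleson sequence, again by Lemma \ref{lem:tree}. Next, put
\[
b_k'=\sum_{j\leq k+1}2^{(j-k)(d-1)}\sum_{y\in Y_{j,k+1}\cap\partial_{c2^j}B}T^yb_j.
\]
The inner sum has at most $C2^{(k-j)(d-2)}$ terms. Indeed, if $c2^j<n$, its points are $2^j$-separated and lie within distance $C2^j$ of the relative boundary of $B\cap\Pi$ in $\Pi$. Otherwise $k-j$ is bounded. Thus the translates of $b_j$ that occur in $b_k'$ have total weight at most $C2^{j-k}$, and they are by vectors of length at most $C2^k$. It follows that $\|b'_k\|_q\leq C$ and that
\[
\sum_{k\leq l}S_{Q_{2^l}}b'_k\leq C\sum_{j\leq l+1}S_{Q'}b_j
\]
for a cube $Q'$ of side at most $C2^l$. Hence $(b'_k)_k$ is a Carleson sequence too.

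\emph{The decomposition.} For $A\subseteq B$, let $D(A)=J(A)-\Lambda_{k+1}(A)$. By Lemma \ref{lem:cut}, $|D(B)|\leq2^{k(d-1)}b_k'$. Write
\[
J(A)=g_A+\sum_{y\in A}w_y,
\]
where
\[
g_A=D(A)-\one_A(0)D(B),\qquad w_y=\Lambda_{k+1}(\{y\})+\one_{\{y=0\}}D(B).
\]
Then $g_\emptyset=g_B=0$. The right side of \eqref{eq:step} equals $S_Fv'+\chi'(F)$, with
\[
v'=-\frac1{|B|}\sum_{y\in B}T^{-y}w_y,\qquad\chi'(F)=-\frac1{|B|}\sum_xT^xg_{(F-x)\cap B}.
\]
Counting the cells of each level gives $|v'|\leq C2^{-k}(b_k'+\sum_{j\leq k+1}b_j)$. In $\chi'(F)$, only the points $x\in\partial_{c2^k}F$ contribute. For these, Lemma \ref{lem:cut} and the inclusion $\partial_r((F-x)\cap B)\subseteq(\partial_rF-x)\cup\partial_rB$ give
\[
|g_{(F-x)\cap B}|\leq\sum_{j\leq k+1}2^{j(d-1)}\sum_{y\in Y_{j,k+1}}\one_{\partial_{c2^j}F}(x+y)\,T^yb_j+2\cdot2^{k(d-1)}b_k'.
\]
Apply $T^x$ and sum over these $x$. We obtain
\[
|\chi'(F)|\leq C2^{-k}\Big(\sum_{j\leq k+1}S_{\partial_{c2^j}F}\,b_j+S_{\partial_{c2^k}F}\,b'_k\Big).
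\]
So we may take $a_j=C(b_j+b_j')$.
\end{proof}

\subsection{Summing over scales}\label{sec:proofmain}

By \eqref{eq:doubling}, $\|v_k\|_1\leq C2^{-k}$. Define
\[
v=\varphi(\{0\})+\sum_{k\geq0}v_k\qquad\text{and}\qquad\psi_m=\sum_{k<m}\chi_k.
\]
Since $\varphi_0(F)=S_F\varphi(\{0\})$ and $\varphi_k(F)\to\varphi(F)$, we have in $L^1$
\begin{equation}\label{eq:series}
\varphi(F)-S_Fv-\psi_m(F)=\sum_{k\geq m}\chi_k(F).
\end{equation}
The scales much larger than $F$ need a separate estimate.

\begin{lemma}\label{lem:large}
If $t,N\geq1$ and $F\subseteq[-t,t]^d$, then
\[
\sum_{k:\ 2^k\geq Nt}\|\chi_k(F)\|_q\leq CN^{-1/2}t^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $2^k\geq t$. A term in \eqref{eq:step} vanishes unless $B+x$ meets $F$ and $|x_i|\leq t$. This leaves at most $Ct2^{k(d-1)}$ terms. Each is bounded by the interaction of two adjacent cubes of side at most $3t$. By (A1), $\|\varphi_{k+1}(F)-\varphi_k(F)\|_q\leq Ct^d2^{-k}$.

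Choose $l$ with $3t\leq2^l<6t$, so that $F$ lies in a cube of side $2^l$. In the first bound of \eqref{eq:doubling}, estimate the terms $j\leq l$ together by the Carleson property, and the others one at a time. This gives $\|S_Fv_k\|_q\leq Ct^d2^{-k}(1+\log(2^k/t))$. Hence $\|\chi_k(F)\|_q\leq Ct^{d-1}(t/2^k)^{1/2}$, and we sum over $k$.
\end{proof}

\theoremone*

\begin{proof}
Fix $M,N\geq1$ and $F\in\Reg_M(t)$. If $2^k<Nt$ and $j\leq k+1$, then $|\partial_{c2^j}F|\leq C_{M,N}2^jt^{d-1}$. By \eqref{eq:doubling}, \eqref{eq:series} and Lemma \ref{lem:large},
\[
t^{1-d}\|\varphi(F)-S_Fv-\psi_m(F)\|_1\leq C_{M,N}\sum_{k\geq m}\sum_{j\leq k+1}2^{j-k}\|a_j\|_1+CN^{-1/2}.
\]
The double series converges because $\sum_j\|a_j\|_1<\infty$. Let $m\to\infty$ and then $N\to\infty$.
\end{proof}

\section{Second-order ergodic theorems}

\subsection{A mean ergodic theorem}

We first treat boundary sums. This is a question about the distribution of lattice points near $t\partial\Omega$.

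\begin{proposition}\label{prop:boundary}
Let $\psi$ be a boundary sum. In cases {\rm(a)} and {\rm(b)} of Theorem \ref{thm:mean},
\[
\lim_{t\to\infty}t^{1-d}\psi(\Omega_t)=\int_{\partial\Omega}\sigma_\psi(\nu)\,d\Haus\qquad\text{in }L^1(X,\mu).
\]
\end{proposition}

\begin{proof}
Let $B$ be the window of $\psi$ and fix $\emptyset\neq A\subsetneq B$. Put
\[
X_t=\{x\in\Z^d:(\Omega_t-x)\cap B=A\},\qquad\mathsf I(u)=\Big[\max_{z\in A}z\cdot u,\ \min_{z\in B\setminus A}z\cdot u\Big).
\]
The possibly empty interval $\mathsf I(u)$ consists of the $s$ for which $\{z\in B:z\cdot u\leq s\}=A$. Its length $\lambda(u)$ is continuous in $u$. We must show that
\begin{equation}\label{eq:pattern}
t^{1-d}S_{X_t}h\to\E h\int_{\partial\Omega}\lambda(\nu)\,d\Haus
\end{equation}
for $h\in L^1$. Since $|X_t|=O(t^{d-1})$, we may assume that $h\in L^2$.

\emph{Reduction to exponential sums.} Write $\e(s)=e^{2\pi\sqrt{-1}s}$ and $m_t(\xi)=t^{1-d}\sum_{x\in X_t}\e(\xi\cdot x)$ for $\xi\in\R^d/\Z^d$. Let $Z$ be the union of the sets $\R u+\Z^d$ over the countably many $u$ with $\Haus\{\nu=u\}>0$. We claim that
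\begin{equation}\label{eq:weyl}
m_t(0)\to\int_{\partial\Omega}\lambda(\nu)\,d\Haus\qquad\text{and}\qquad m_t(\xi)\to0\quad\text{for }\xi\notin Z\cup\{0\}.
\end{equation}
By the spectral theorem and bounded convergence, \eqref{eq:weyl} implies \eqref{eq:pattern}, provided the spectral measure of $h-\E h$ vanishes on $Z\cup\{0\}$.

In case (a), $Z$ is empty, and ergodicity excludes an atom at $0$. In case (b), the Fourier coefficients of the spectral measure tend to zero. The same then holds for its restriction to any Borel set, as one sees by approximating the indicator by trigonometric polynomials. Given $u$, Dirichlet's theorem provides $x_n\to\infty$ in $\Z^d$ with $u\cdot x_n\to0$, because $d\geq2$. Along $(x_n)_n$, the Fourier coefficients of the restriction to $\R u+\Z^d$ tend to its total mass. That mass is therefore zero.

\emph{Localization.} Fix $\xi$ equal to $0$ or outside $Z$. Let $\kappa\geq0$ be a smooth function of integral $1$ supported in the unit ball, and let $\kappa_R=R^{-d}\kappa(\cdot/R)$, where $R>\max_{z\in B}|z|$ is an integer. For $y\in\R^d$, put
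\[
D_t(y)=\sum_{x\in X_t}\kappa_R(x-y)\e(\xi\cdot x)-\one_{\{\xi=0\}}\int_{t\partial\Omega}\kappa_R(\cdot-y)\lambda(\nu)\,d\Haus.
\]
The claim \eqref{eq:weyl} says that $t^{1-d}\int D_t\to0$. Let $t\geq R$. As $\partial\Omega$ is Lipschitz, $|D_t|\leq C/R$, with $C$ independent of $t$ and $R$. If $D_t(y)\neq0$, then $y$ is within $2R$ of $t\partial\Omega$, so the ball of radius $3R$ about $y$ meets $t\partial\Omega$ in measure at least $R^{d-1}/C$. By Fubini's theorem,
\[
t^{1-d}\int|D_t|\leq C\int_{\partial\Omega}\ \sup_{|y-tp|\leq3R}R|D_t(y)|\,d\Haus(p).
\]
The integrand is bounded. It is thus enough to prove, for almost every $p\in\partial\Omega$, that
\begin{equation}\label{eq:local}
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{|y-tp|\leq3R}R|D_t(y)|=0.
\end{equation}
We may assume that $\partial\Omega$ has a tangent plane at $p$, with normal $u$, and that $p$ is a Lebesgue point of $\nu$. If $\xi\neq0$, we may also assume that $\xi\notin\R u+\Z^d$. Indeed, this excludes countably many $u$, each with $\Haus\{\nu=u\}=0$. Put $\tau=tp\cdot u$. For fixed $R$, replacing $t\partial\Omega$ by the hyperplane $\{x\cdot u=\tau\}$ changes the integral in $D_t(y)$ by $o(1)$ as $t\to\infty$, uniformly for $|y-tp|\leq3R$.

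\emph{Irrational normals.} Suppose that $\R u\cap\Z^d=\{0\}$. For $\beta\in C_c^\infty(\R)$, integration by parts bounds the Fourier transform of $x\mapsto R\kappa_R(x-y)\beta(\tau-x\cdot u)$ at $\eta$ by
\[
C_\beta\big(1+R\,|\eta-(\eta\cdot u)u|+|\eta\cdot u|\big)^{-d-1}.
\]
In the Poisson summation formula, the terms with $\eta\notin\R u$ therefore have sum $o(1)$ as $R\to\infty$. Hence, uniformly in $y$ and $\tau$,
\begin{multline}\label{eq:poisson}
R\sum_{x\in\Z^d}\kappa_R(x-y)\beta(\tau-x\cdot u)\e(\xi\cdot x)\\
=\one_{\{\xi=0\}}\Big(\int\beta\Big)R\int_{\{x\cdot u=\tau\}}\kappa_R(\cdot-y)\,d\Haus+o(1).
\end{multline}
This is valid for our fixed $\xi$ and also for $\xi=0$. Within distance $5R$ of $tp$, the set $t\Omega$ lies between the half-spaces $\{x\cdot u\leq\tau\pm o(1)\}$ as $t\to\infty$. Given $\epsilon>0$, we can thus choose $\beta^\pm\in C_c^\infty(\R)$, independent of $R$ and with integrals within $\epsilon$ of $\lambda(u)$, such that
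\[
\beta^-(\tau-x\cdot u)\leq\one_{X_t}(x)\leq\beta^+(\tau-x\cdot u)\qquad\text{for }|x-tp|\leq4R
\]
once $t$ is large. Apply \eqref{eq:poisson} to $\beta^-$, and bound the error by applying it to $\beta^+-\beta^-$ with $\xi=0$. Letting $\epsilon\to0$ gives \eqref{eq:local}.

\emph{Rational normals.} Suppose that $u=z/|z|$ with $z\in\Z^d$ primitive. By tameness, we may assume that $\Omega$ coincides with a half-space near $p$. Near $tp$, the set $X_t$ is then given by $\tau-x\cdot u\in\mathsf I(u)$. The half-open interval $|z|\mathsf I(u)$ has integer length. So this condition describes exactly $|z|\lambda(u)$ cosets of the lattice $z^\perp\cap\Z^d$, which has covolume $|z|$ in $z^\perp$. For $\xi=0$, comparing Riemann sums with the integral gives $D_t(y)=O(R^{-2})$. For $\xi\notin\R u+\Z^d$, there is $z'\in z^\perp\cap\Z^d$ with $\e(\xi\cdot z')\neq1$. Shifting the sum by $z'$ gives $(1-\e(\xi\cdot z'))D_t(y)=O(R^{-2})$. In both cases \eqref{eq:local} follows.
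\end{proof}

\begin{corollary}\label{cor:limit}
If $v$ is a second-order realization of a set map $\varphi$, then, in cases {\rm(a)} and {\rm(b)}, $t^{1-d}(\varphi(\Omega_t)-S_{\Omega_t}v)$ converges in $L^1$ to a constant.
\end{corollary}

\begin{proof}
Let $c_m=\int_{\partial\Omega}\sigma_{\psi_m}(\nu)\,d\Haus$. By Proposition \ref{prop:boundary}, for a suitable $M$,
\[
\limsup_{t\to\infty}\big\|t^{1-d}(\varphi(\Omega_t)-S_{\Omega_t}v)-c_m\big\|_1\leq M^{d-1}\vertM{\varphi-Sv-\psi_m}.
\]
The right side tends to zero. So $(c_m)_m$ is Cauchy, and its limit is the required constant.
\end{proof}

The constant can be computed from the scalar set map $\E\varphi$, which has the second-order realization $\E v$. For a scalar set map $f$, a second-order realization is unique if it exists, as one sees on large cubes. We then denote the constant by $P_f(\Omega)$. It is defined for all tame $\Omega$. For any scalar $f$, put
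\[
\sigma_n^f(u)=n^{-d}\int_\R\Big(f(\{z\in Q_n:z\cdot u\leq s\})-\one_{\{s\geq0\}}f(Q_n)\Big)\,ds.
\]

\begin{lemma}\label{lem:formula}
If a scalar set map $f$ has a second-order realization and $\Omega$ is tame, then
\[
P_f(\Omega)=\lim_{n\to\infty}\int_{\partial\Omega}\sigma_n^f(\nu)\,d\Haus.
\]
\end{lemma}

\begin{proof}
Both $P_f$ and $\sigma_n^f$ are linear in $f$. If $f(F)=|F|$, then $\sigma_n^f$ is linear in $u$, and both sides vanish because $\int_{\partial\Omega}\nu\,d\Haus=0$. The integrand defining $\sigma^f_n$ involves only convex subsets of $Q_n$, and it vanishes for $|s|>dn$. So, for large $M$, both $|P_f(\Omega)|$ and $\limsup_n\sup_u|\sigma_n^f(u)|$ are at most $C\vertM{f}$. By approximation, it remains to treat a boundary sum $f$, with window $B\ni0$ and coefficients $g_A$.

The map $F\mapsto f^{Q_n}(F)-n^{-d}f(Q_n)|F|$ is the boundary sum with window $Q_n$ and coefficients $n^{-d}(f(A)-\one_A(0)f(Q_n))$. Its surface density is $\sigma_n^f$. So the integral in the statement equals $P_{f^{Q_n}}(\Omega)$. On the other hand,
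\[
f^{Q_n}(F)=\sum_xg^{(n)}_{(F-x)\cap B},\qquad\text{where}\quad g_A^{(n)}=n^{-d}\sum_yg_{A\cap(Q_n+y)}\xrightarrow[n\to\infty]{}g_A.
\]
Thus $f^{Q_n}(F)-g_B^{(n)}|F|$ is a boundary sum with the fixed window $B$, whose coefficients $g^{(n)}_A-\one_A(0)g^{(n)}_B$ tend to $g_A$. By Proposition \ref{prop:boundary}, $P_{f^{Q_n}}(\Omega)\to P_f(\Omega)$.
\end{proof}

\theoremtwo*

\begin{proof}
Let $f=\E\varphi$. By Corollary \ref{cor:limit}, the limit exists and equals $P_f(\Omega)$. We show that $\sigma_n^f$ is a support function. This is the convexity of the Lov\'asz extension \cite{lovasz}, which plays the same role in \cite{cgl}.

For a linear order $\prec$ on $Q_n$, let
\[
p_\prec(z)=f(\{y:y\preceq z\})-f(\{y:y\prec z\}),\qquad w_\prec=-n^{-d}\sum_{z\in Q_n}p_\prec(z)z.
\]
Strong sub-additivity gives $\sum_{z\in A}p_\prec(z)\leq f(A)$ for all $A\subseteq Q_n$, with equality for initial segments. Since $\int(\one_{\{s\geq z\cdot u\}}-\one_{\{s\geq0\}})\,ds=-z\cdot u$, we get $\sigma_n^f(u)\geq w_\prec\cdot u$, with equality if $z\cdot u$ is non-decreasing along $\prec$. So $\sigma_n^f$ is the support function of the convex hull $W_n$ of the vectors $w_\prec$.

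Translating $W_n$ does not change the integrals in Lemma \ref{lem:formula}, so we may replace it by a translate containing $0$. For $\Omega=[0,1]^d$, the integral is the sum of the coordinate widths of $W_n$. Hence the sets $W_n$ are uniformly bounded. A subsequence converges in the Hausdorff metric to a compact convex set $W$, and Lemma \ref{lem:formula} gives $(*)$.
\end{proof}

The following examples show that the main hypotheses cannot be removed.

\begin{example}[Without strong sub-additivity]\label{ex:runs}
Let $f(F)=\sum_\gamma\sin\log\log(3+|\gamma|)$, where $\gamma$ runs over the maximal segments of $F$ in the direction $e_1$. Then $|I(A,B)|$ is at most three times the number of edges between $A$ and $B$, so (A1) and (A2) hold. However, $f(Q_n)/n^d\to0$, while $f(Q_n)/n^{d-1}=\sin\log\log(3+n)$ has no limit.
\end{example}

\begin{example}[Without (A2)]\label{ex:concave}
Let $\phi$ be the piecewise linear interpolation of $s^{1-1/d}$ at integers $0<N_1<N_2<\cdots$ and at $0$, where $N_{k+1}/N_k\to\infty$. Since $\phi$ is concave and $0\leq\phi(s)\leq s^{1-1/d}$, the map $f(F)=\phi(|F|)$ is strongly sub-additive and satisfies (A1). The ratio $\phi(s)/s^{1-1/d}$ equals $1$ at $N_k$, and it tends to $0$ along $\sqrt{N_kN_{k+1}}$. So $(*)$ fails for every domain.
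\end{example}

\begin{example}[Flat faces without mixing]\label{ex:flat}
Let $(\eta_k)_{k\in\Z}$ be independent fair bits, with $\Z^d$ acting by the shift through its first coordinate. This action is ergodic. The map
\[
\varphi(F)=\sum_x\eta_{x_1}|\one_F(x)-\one_F(x-e_1)|
\]
is strongly sub-additive and satisfies (A1) and (A2). Cut $\Omega=[0,1]^d$ along $x_1=1/2$ into boxes $\Omega'$ and $\Omega''$. For odd $t$, the sets $\Omega'_t$ and $\Omega''_t$ partition $\Omega_t$, and their interaction is $2(t+1)^{d-1}\eta_{(t+1)/2}$. Ergodic sums cancel in an interaction. So there is no $v$ for which $(*)$ holds for all three boxes.
\end{example}

\subsection{A pointwise ergodic theorem}

In this subsection, $T$ is ergodic and $\Omega$ is the Euclidean unit ball. Let
\[
\Sigma_t=\{x\in\Z^d:\ ||x|-t|\leq d\}\qquad\text{and}\qquad\mathcal Mh=\sup_{t\geq1}t^{1-d}S_{\Sigma_t}|h|.
\]
The next lemma adapts the spherical ergodic theorems of Jones \cite{jones} and Lacey \cite{lacey} to boundary sums.

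\begin{lemma}\label{lem:shell}
We have $\|\mathcal Mh\|_3\leq C\|h\|_3$. If $\psi$ is a boundary sum with bounded coefficients, then the convergence in Proposition \ref{prop:boundary} holds almost everywhere.
\end{lemma}

\begin{proof}
Let $\R^d$ act on $X\times[0,1)^d$ by the suspension $\tilde T^y(\omega,z)=(T^{\lfloor y+z\rfloor}\omega,\{y+z\})$, which is ergodic. For $a\in C^\infty(S^{d-1})$ and a bounded $g$ that is continuous along orbits, put $A_tg=\int(g\circ\tilde T^{tu})\,a(u)\,d\Haus(u)$. Theorem \ref{thm:spherical} and Calder\'on's transference principle \cite{calderon} give $\|\sup_t|A_tg|\|_3\leq C\|g\|_3$.

Let $g*\phi$ denote convolution along orbits with a Schwartz function whose Fourier transform vanishes near $0$. Rescaling and transferring the second estimate of Theorem \ref{thm:spherical}, we get
\[
\Big\|\sup_{2^k\leq t\leq2^{k+1}}|A_t(g*\phi)|\Big\|_3=O(2^{-\gamma k}).
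\]
Hence $A_t(g*\phi)\to0$ almost everywhere. By the mean ergodic theorem and the strong continuity of the flow, such functions $g*\phi$ approximate $g-\int g$ in $L^3$. The maximal inequality now gives
\begin{equation}\label{eq:flow}
A_tg\to\int a\,d\Haus\int g\qquad\text{almost everywhere}.
\end{equation}

Let $h\geq0$ be bounded, let $\zeta\geq0$ be a smooth function of integral $1$ supported in $(0,\epsilon)^d$ with $\epsilon\leq1$, and take $g(\omega,z)=h(\omega)\zeta(z)$. Then
\[
g(\tilde T^y(\omega,z))=\sum_{x\in\Z^d}h(T^x\omega)\zeta(y+z-x).
\]
Integrate over $||y|-t|\leq2d$ in polar coordinates, with $\zeta$ fixed and $a\equiv1$. This gives $\mathcal Mh(\omega)\leq C\sup_sA_sg(\omega,z)$ for all $z$. The maximal inequality for $\mathcal M$ follows, and it extends to unbounded $h$ by monotone convergence.

Next, let $G(s,u)=\beta(s)a(u)$ with $\beta\in C_c^\infty(\R)$. By \eqref{eq:flow} and polar coordinates,
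\[
t^{1-d}\int G(t-|y|,y/|y|)\,g(\tilde T^y(\omega,z))\,dy\to\E h\int G
\]
for almost every $(\omega,z)$. For $z\in(0,\epsilon)^d$ and large $t$, the left side differs by $O(\epsilon)$ from the corresponding lattice sum. Letting $\epsilon\to0$ along a sequence, we find that
\[
t^{1-d}\sum_xG(t-|x|,x/|x|)\,T^xh\to\E h\int G\qquad\text{almost everywhere}.
\]
By uniform approximation, this holds for each $G\in C_c(\R\times S^{d-1})$.

Finally, for $x$ at bounded distance from $t\partial\Omega$ and $z$ in the window of $\psi$, we have $|x+z|=|x|+z\cdot x/|x|+O(1/t)$. So, for large $t$, the indicator of the set $X_t$ in \eqref{eq:pattern} lies between two functions $G^\pm(t-|x|,x/|x|)$, with $\int G^\pm$ as close as we wish to $\int\lambda\,d\Haus$. Thus \eqref{eq:pattern} holds almost everywhere for bounded $h\geq0$, and by linearity for all bounded $h$.
\end{proof}

We also need an estimate of John--Nirenberg type.

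\begin{lemma}\label{lem:jn}
Let $(a_j)_j$ be a Carleson sequence for $q=\infty$, and put
\[
\bar a_j=2^{-jd}\sum_{x:\ \dist(x,0)\leq(c+d+1)2^j}T^xa_j.
\]
Then $\sum_j\bar a_j\in L^3(X,\mu)$.
\end{lemma}

\begin{proof}
Let $G_k=\sum_{j\leq k}\bar a_j$. We show by induction on the integer $p\geq0$ that $S_Q(G_k^p)\leq C_p|Q|$ for all $k$ and all cubes $Q$ of side $2^k$. The case $p=0$ is trivial. For $p\geq1$, we have $G_k^p\leq p\sum_{j\leq k}\bar a_jG_j^{p-1}$. Given $j$, partition $Q$ into cubes $Q'$ of side $2^j$, and let $Q''$ be the $(c+d+1)2^j$-neighborhood of $Q'$. For $x\in Q'$, we have $T^x\bar a_j\leq2^{-jd}S_{Q''}a_j$. The induction hypothesis gives
\[
S_{Q'}(\bar a_jG_j^{p-1})\leq C_{p-1}S_{Q''}a_j.
\]
The sets $Q''$ have bounded overlap, and they lie in a cube $Q^*$ of side $C2^k$ that does not depend on $j$. Hence $S_Q(G_k^p)\leq CpC_{p-1}\sum_{j\leq k}S_{Q^*}a_j\leq C_p|Q|$. Taking $p=3$ and integrating gives $\E G_k^3\leq C_3$ for all $k$.
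\end{proof}

\theoremthree*

\begin{proof}
Fix $N\geq1$, and let $2^j\leq2Nt$. Every point of $\partial_{c2^j}\Omega_t$ is within distance $c2^j$ of $t\partial\Omega$. It is therefore within distance $(c+d+1)2^j$ of at least $2^{j(d-1)}/C_N$ points of $\Sigma_t$. Hence
\[
2^{-j}S_{\partial_{c2^j}\Omega_t}\,a_j\leq C_NS_{\Sigma_t}\bar a_j.
\]
Put $\Gamma_m=\sum_j\min\{1,2^{j-m}\}\bar a_j$. By \eqref{eq:doubling}, \eqref{eq:series} and Lemma \ref{lem:large} with $q=\infty$,
\[
\sup_{t\geq1}t^{1-d}\big|\varphi(\Omega_t)-S_{\Omega_t}v-\psi_m(\Omega_t)\big|\leq C_N\,\mathcal M\Gamma_m+CN^{-1/2}
\]
almost everywhere. Here we used that there are only countably many sets $\Omega_t$. By Lemma \ref{lem:jn} and dominated convergence, $\Gamma_m$ decreases to $0$ in $L^3$. By Lemma \ref{lem:shell}, $\mathcal M\Gamma_m$ decreases to $0$ almost everywhere, and each $t^{1-d}\psi_m(\Omega_t)$ converges almost everywhere. Letting $m\to\infty$ and then $N\to\infty$, we see that the quotient in $(*)$ converges almost everywhere. Theorem \ref{thm:mean} identifies the limit.
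\end{proof}

\section{Applications}\label{sec:applications}

In the first three applications, the environment is an arbitrary stationary field. The resulting expansions hold for curved domains as soon as it is ergodic. For expected values, they hold for all tame domains.

\subsection{Clusters and Betti numbers}

Consider a stationary random subcomplex of the cubical complex with vertex set $\Z^d$. Let $\beta_p(F)$ be the $p$-th Betti number, over a fixed field, of the subcomplex formed by the cells whose vertices all lie in $F$. For bond percolation, $\beta_0(F)$ is the number of clusters in $F$, whose volume term was studied by Grimmett \cite{grimmett}.

\begin{corollary}
The map $\beta_p$ has a second-order realization. The conclusions of Theorems \ref{thm:mean} and \ref{thm:pointwise} hold for $\beta_p$, with a difference of two support functions as the integrand in $(*)$.
\end{corollary}

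\begin{proof}
Let $n_p(F)$ and $z_p(F)$ be the dimensions of the spaces of $p$-chains and of $p$-cycles supported in $F$. Either family of spaces $V(F)$ satisfies $V(A)\cap V(B)=V(A\cap B)$ and $V(A)+V(B)\subseteq V(A\cup B)$. So $-n_p$ and $-z_p$ are strongly sub-additive. Sets at distance greater than $1$ do not interact, which gives (A2). Removing a vertex changes these dimensions by at most $3^d$. Removing one face of a cube therefore gives (A1) in $L^\infty$. Finally, $\beta_p=z_p+z_{p+1}-n_{p+1}$.
\end{proof}

\subsection{Disordered ferromagnets}

Let $(\mathsf J_{xy},\mathsf h_x)$ be stationary, non-negative and integrable couplings and external fields, with the inverse temperature absorbed into them. Put
\[
Z_F=2^{-|F|}\sum_{\mathsf s\in\{\pm1\}^F}\exp\Big(\sum_{\{x,y\}\subseteq F}\mathsf J_{xy}\mathsf s_x\mathsf s_y+\sum_{x\in F}\mathsf h_x\mathsf s_x\Big).
\]

\begin{corollary}
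Suppose that $\|\mathsf J_{0x}\|_q\leq C|x|^{-d-1-\alpha}$ for some $\alpha>0$ and $q\in\{1,\infty\}$. Then Theorems \ref{thm:main} and \ref{thm:mean} apply to $\varphi(F)=-\log Z_F$. If $q=\infty$, so does Theorem \ref{thm:pointwise}.
\end{corollary}

\begin{proof}
By the Griffiths inequalities \cite{ks}, on a fixed finite set $\log Z$ has non-negative first and second derivatives in the non-negative parameters. It is therefore increasing and supermodular in them. Let $\mathbf J^F$ be the parameter vector in which all entries not supported in $F$ are set to zero. Then $\mathbf J^{A\cap B}=\mathbf J^A\wedge\mathbf J^B$ and $\mathbf J^{A\cup B}\geq\mathbf J^A\vee\mathbf J^B$. So $\varphi$ is strongly sub-additive. Moreover, $I(A,B)\leq\sum_{x\in A,y\in B}\mathsf J_{xy}$. If $\dist(Q_n,B)\geq r\geq1$, summing over the layers of $Q_n$ gives
\[
\|I(Q_n,B)\|_q\leq Cn^{d-1}\sum_{k\geq0}(r+k)^{-1-\alpha}\leq Cn^{d-1}r^{-\alpha}.
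\]
This implies (A1) and (A2).
\end{proof}

\subsection{Determinants of random Laplacians}

Let $(c_{xy})$ be stationary positive conductances on the edges of $\Z^d$, and let $\mathcal L_F$ be the principal submatrix on $F$ of the operator $\mathcal Lg(x)=\sum_{y\sim x}c_{xy}(g(x)-g(y))$. The following is a strong Szeg\H{o} theorem for an ergodic operator whose spectrum reaches zero.

\begin{corollary}
Suppose that $\log c_{0,e_i}\in L^q$ for all $i$, where $q\in\{1,\infty\}$. Then Theorems \ref{thm:main} and \ref{thm:mean} apply to $\varphi(F)=\log\det\mathcal L_F$. If $q=\infty$, so does Theorem \ref{thm:pointwise}.
\end{corollary}

\begin{proof}
By the matrix-tree theorem, $\det\mathcal L_F$ is the total weight of the spanning trees of the graph in which $\Z^d\setminus F$ is contracted to a point. So $\varphi(F)$ is integrable. Strong sub-additivity is the Hadamard--Fischer inequality for positive definite matrices. Sets at distance greater than $1$ do not interact, which gives (A2).

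For (A1), let $Q'=Q_n+ne_i$ and $U=Q_n\cup Q'$, and let $Y$ be the face of $Q'$ adjacent to $Q_n$. Fix $l\neq i$. The edges $\{y,y+e_l\}$ with $y\in Y$ join every site of $Y$ to the complement of $U$ and form no cycle. Counting only the trees that contain these edges,
\[
\varphi(U)\geq\varphi(U\setminus Y)+\sum_{y\in Y}\log c_{y,y+e_l}.
\]
Also, $\varphi(U\setminus Y)=\varphi(Q_n)+\varphi(Q'\setminus Y)$ and $\varphi(Q')\leq\varphi(Q'\setminus Y)+\sum_{y\in Y}\varphi(\{y\})$. Hence
\[
0\leq I(Q_n,Q')\leq\sum_{y\in Y}\big(\varphi(\{y\})-\log c_{y,y+e_l}\big).\qedhere
\]
\end{proof}

\subsection{Entropy of Markov fields}

Let $(\eta_x)_{x\in\Z^d}$ be a stationary field with values in a finite set $\mathsf A$. Let $H(F)$ be the Shannon entropy of $\eta_F$, and let $h=\lim_nH(Q_n)/n^d$. The field is {\bf Markov} of range $R$ if, for every finite $F$, the conditional law of $\eta_F$ given the other sites depends only on those within distance $R$ of $F$. We assume that it is also a factor of an independent, identically distributed field. The plus state of the Ising model has both properties in every dimension and at every temperature; see \cite{hjl}.

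\begin{corollary}
For such a field there is a compact convex set $W$ such that, for every tame domain $\Omega$,
\[
H(\Omega_t)=h\,|\Omega_t|+t^{d-1}\int_{\partial\Omega}\max_{w\in W}\,(w\cdot\nu)\,d\Haus+o(t^{d-1}).
\]
\end{corollary}

\begin{proof}
Entropy is strongly sub-additive. By Theorem \ref{thm:mean}, it suffices to show that $H$ has a second-order realization, which is then necessarily $h$.

Let $-f(F)$ be the conditional entropy of $\eta_F$ given all the other sites. By the Markov property, $f(F)=H(U\setminus F)-H(U)$ for every finite $U$ containing the $R$-neighborhood of $F$. So $f$ is strongly sub-additive, and it changes by at most $\log|\mathsf A|$ when a site is removed. By the chain rule and the Markov property, sets at distance greater than $R$ do not interact for $f$. Thus (A1) and (A2) hold, and $f$ has a second-order realization by Theorem \ref{thm:main}.

Put $F^\circ=F\setminus\partial_RF$. The Markov property gives
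\[
H(F)=H(F\setminus F^\circ)-f(F^\circ).
\]
We have $\partial_rF^\circ\subseteq\partial_{r+R}F$. The map $F\mapsto|F\setminus F^\circ|$ is a boundary sum, and so is $F\mapsto\psi(F^\circ)$ for every boundary sum $\psi$. Hence $F\mapsto f(F^\circ)$ has a second-order realization.

For the other term, fix $\epsilon>0$. We can approximate $\eta$ by a factor $\eta'$ of the same independent field, with a finite coding radius $r$, whose entropies satisfy $|H(Y)-H'(Y)|\leq\epsilon|Y|$ for all finite $Y$. Partition $\Z^d$ by a grid of cubes of side $n$, and discard the sites within distance $r$ of the complement of their cube. The restrictions of $\eta'$ to what remains of the different cubes are independent. Averaging over the $n^d$ translates of the grid gives
\[
|H^{Q_n}(Y)-H(Y)|\leq\Big(2\epsilon+\frac{2dr}{n}\log|\mathsf A|\Big)|Y|.
\]
Take $Y=F\setminus F^\circ$, which has $O(t^{d-1})$ elements for $F\in\Reg_M(t)$. It follows that the boundary sums $F\mapsto H^{Q_n}(F\setminus F^\circ)$ converge to $F\mapsto H(F\setminus F^\circ)$ in every semi-norm $\vertM{\cdot}$.
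\end{proof}

Our proof uses the summability in (A2) to make the series in Lemma \ref{lem:tree} converge, and it uses the coordinate hyperplanes of $\Z^d$ throughout.

\begin{question}
Does Theorem \ref{thm:main} remain true if (A2) only holds with $\delta_n\to0$? Does it have an analogue for groups of polynomial growth?
\end{question}

\end{document}
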